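\documentclass[12pt]{amsart}
\usepackage{geometry}
\usepackage{amsmath, amssymb}
\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\DeclareMathOperator{\Area}{Area}

\begin{document}

\centerline{\bf A short proof of Lishak's theorem}
\centerline{\bf on balanced presentations of the trivial group.}
\vskip 1truecm
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

{\bf Abstract.} We give a short proof of Lishak's theorem that there are balanced presentations of the trivial group, of length $O(2^n)$, for which the number of elementary Tietze transformations in any trivialization exceeds a tower of exponentials of height $n-2$. Two generators suffice. With a new choice of the variable relator, effective small cancellation theory is replaced by one count of corners in an ordinary reduced van Kampen diagram.

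\section{Introduction} \label{intro}

The aim of this paper is to give a simpler proof of the main theorem of \cite{Lishak}. That theorem provides balanced presentations of the trivial group whose triviality is very expensive to demonstrate, whether one counts the cells in a van Kampen diagram for a generator or the Tietze transformations leading to the empty presentation. Neither number is bounded by a tower of exponentials of fixed height in the length of the presentation.

Such examples show that an unsuccessful computer search is weak evidence against the Andrews--Curtis conjecture. They have applications to the geometry of $4$-manifolds \cite{LN1}, \cite{LN2}. They also contrast with Lackenby's doubly exponential upper bound for thickenable presentations \cite{Lack}.

The starting point is the Baumslag--Gersten group
\[
G=\langle x,y,t \mid y^{-1}xy=x^2,\ t^{-1}xt=y\rangle ,
\]
in which short words represent enormous powers of $x$ and $y$ (\cite{Gers}, \cite{Plat}). One adds a relator that kills $G$ by way of these powers. The difficulty is to show that there is no cheaper way to see the collapse.

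Lishak adds a relation $t=w$, where $w$ is a product of three commutators, each trivial in $G$. To analyse it he develops a quantitative version of the small cancellation theory over HNN extensions of \cite{SS}, with its own notions of reduced word, piece and reduced diagram. He groups parallel $t$-bands into cables, and verifies a $C'(1/6)$ condition by comparing subwords of the relator and its inverse. Independently, Bridson \cite{Brid} obtained examples with four or more generators by estimating areas in push-outs of groups. He had announced them in 2003.

Our approach rests on the observation that $t$ need not be set equal to a trivial word. Any relation that puts $t$ into the subgroup $\langle x,y\rangle$ already kills $G$. So we can do without commutators, and separate the copies of the long subword of the relator by six different odd powers of $x$, each used once. Two $t$-bands that run side by side between two of these powers then force a pair of cells to cancel in the ordinary sense. As a result no small cancellation theory is needed, nor even Britton's lemma. The proof uses only van Kampen's lemma, Euler's formula and a computation with affine maps. Our relators differ from Lishak's, and they satisfy all the bounds in his theorem.

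Several ideas are taken from \cite{Lishak}: expanding the short relator up to its last level, using odd powers of $x$ as markers, and applying Euler's formula to an innermost component of a graph of $t$-bands. The passage from area to Tietze transformations is in both \cite{Lishak} and \cite{Brid}. Our count of corners is a simple form of the weight test (see \cite{BP}). Relators of the same general shape as ours occur in Klyachko's work on equations over groups \cite{Kl}. No result of these papers is used below.

\section{Main Results} \label{results}

We write a presentation as a pair consisting of its generators and its relators. The moves that we count are those of \cite{Lishak}.

\begin{defn}
The \emph{elementary Tietze transformations} are the following.

$Op_1^{\pm1}$: insert into a relator, or delete from it, a letter followed by its inverse.

$Op_2$: permute a relator cyclically.

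$Op_3$: invert a relator.

$Op_4$: multiply a relator on the right by another relator.

$Op_5^{\pm1}$: add a new generator and a relator consisting of this one letter, or undo such an addition.
\end{defn}

Put $E_0=1$ and $E_{n+1}=2^{E_n}$. We write $x^y=y^{-1}xy$, and $l(w)$ for the length of a word $w$. For a presentation $\mu$, let $\Area_\mu(w)$ be the least number of conjugates of relators and their inverses whose product is freely equal to $w$ (and $\infty$ if there is no such product). Let $\mu_0=(\{x,y,t\},\{x^yx^{-2},x^ty^{-1}\})$ be the above presentation of $G$.

\begin{thm} \label{main}
For every $n\ge5$ there is a word $a_n$ with $l(a_n)<100\cdot2^n$ such that
\[
\mu_n=(\{x,y,t\},\{x^yx^{-2},\ x^ty^{-1},\ a_n\})
\]
presents the trivial group and has the following property. It can be brought to the empty presentation by elementary Tietze transformations, but more than $E_{n-2}$ of them are required.
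\end{thm}

The lower bound comes from an estimate of area.

\begin{thm} \label{second}
For the words $a_n$ defined below and all $n\ge 5$, we have $\Area_{\mu_n}(x)>E_{n-1}^{\,2}$.
\end{thm}

Here are the words. Let
\[
R(z)=t\cdot xz\cdot x^3z\cdot x^5z\cdot x^7z\cdot x^9z\cdot x^{11}z ,
\]
and put
\[
z_0=y,\qquad z_{j+1}=t^{-1}z_j^{-1}xz_jt,\qquad a_n=R(z_n).
\]
Then $l(z_j)=4\cdot2^j-3$, so $l(a_n)=24\cdot2^n+19$. In particular $l(a_{n+2})<100\cdot 2^n$ as well, so the length allowed in Theorem \ref{main} leaves room for two more exponentials.

\begin{rem} \label{trivial}
The group presented by $\mu_n$ is trivial. In $G$ we have $y^{-m}xy^m=x^{2^m}$ for $m\ge0$, so $z_j=y^{E_j}$ by induction. Hence $a_n=tg$ in $G$, where $g$ is a word in $x,y$. Let $e$ be the exponent sum of $y$ in $g$. Then $g$ is freely equal to $y^e$ times a product of conjugates of $x^{\pm1}$ by powers of $y$. These conjugates commute with $x$, since of any two such conjugates one is a power of the other. Therefore the relation $a_n=1$ gives
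\[
y=x^t=gxg^{-1}=y^exy^{-e}.
\]
So $y=x$, then $x=x^y=x^2$, and finally $x=y=t=1$.
\end{rem}

To prove Theorem \ref{second} we compare $\mu_n$ with a presentation in which the inner part of each $z_n$ has been written out. For $k\ge1$ let
\[
u_k=y^{-k}xy^k,\qquad r_k=R(t^{-1}u_kt),\qquad
\nu_k=(\{x,y,t\},\{x^yx^{-2},\ x^ty^{-1},\ r_k\}).
\]
We show that the area of $x$ over $\nu_k$ is at least $2^k$. For $k=E_{n-1}$, passing from $a_n$ to $r_k$ costs at most $k^2$ relators, which is negligible in comparison.

\section{Proofs} \label{proofs}

We use van Kampen's lemma in the following form \cite[Ch.~V, \S\S1--2]{LS}. Suppose that the relators of $\mu$ are cyclically reduced, and that $w$ is a reduced word representing the identity. Then there is a reduced van Kampen diagram over $\mu$ with boundary label $w$ and $\Area_\mu(w)$ cells. A diagram is a finite, connected, simply connected complex in the plane. It is \emph{reduced} if the cells on the two sides of an edge are never \emph{mirror images}, that is, they never spell the same word when both are read starting along that edge in the same direction.

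We need three facts about $G$.

\begin{lem} \label{affine}
Let $p,q$ be odd integers and let $\alpha,\beta$ be integers. In $G$:
\begin{enumerate}
\item $x^py^\alpha\ne1$;
\item if $u_k^{\pm1}x^\alpha=1$, then $|\alpha|=2^k$;
\item if $x^py^\alpha x^qy^\beta=1$, then $\alpha=\beta=0$ and $q=-p$.
\end{enumerate}
\end{lem}

\begin{proof}
We use the well-known representation of $G$ by germs of real functions at $+\infty$,
\[
x\colon s\mapsto s+1,\qquad y\colon s\mapsto 2s,\qquad t\colon s\mapsto 2^s,
\]
composed from left to right. Both relations hold, because $2(s/2+1)=s+2$ and $2^{\log_2s+1}=2s$. The three words send $s$ to
\[
2^\alpha(s+p),\qquad s\pm2^k+\alpha,\qquad 2^{\alpha+\beta}s+2^\beta(2^\alpha p+q).
\]
This gives (1) and (2). The last map is the identity only if $\beta=-\alpha$ and $2^\alpha p=-q$. Since $p$ and $q$ are odd, this forces $\alpha=0$.
\end{proof}

The next theorem is the main step.

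\begin{thm} \label{key}
For every $k\ge 1$ we have $\Area_{\nu_k}(x)\ge2^k$.
\end{thm}

\begin{proof}
Otherwise there is a reduced diagram $D$ over $\nu_k$ with boundary label $x$ and fewer than $2^k$ cells. Call the cells for $r_k$ \emph{$r$-cells} and those for $t^{-1}xty^{-1}$ \emph{$t$-cells}. There is at least one $r$-cell, because $x\ne1$ in $G$ by Lemma \ref{affine}(1).

\smallskip
\emph{Bands and corners.} No $t$-edge lies on the boundary of $D$. A $t$-cell has two $t$-edges, and a cell for $x^yx^{-2}$ has none. So if we leave an $r$-cell through a $t$-edge, we cross a chain of $m\ge0$ $t$-cells and arrive at an $r$-cell, possibly the same one. Call this chain a \emph{band}. Its \emph{$x$-side} runs through the initial vertices of its $t$-edges, and its \emph{$y$-side} runs through their terminal vertices. Consecutive cells of the band are not mirror images, so the sides read $x^{\pm m}$ and $y^{\pm m}$, where $m<2^k$. A band with $m=0$ is a single $t$-edge, and its sides are the two endpoints.

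The thirteen $t$-edges of an $r$-cell cut the rest of its boundary into thirteen arcs, which we call \emph{corners}. The cyclic word
\[
r_k=(txt^{-1}u_k)(tx^3t^{-1}u_k)\cdots(tx^{11}t^{-1}u_k)\,t
\]
shows that there are three kinds of corner.
\begin{center}
\begin{tabular}{c|c|c|c}
position in $r_k$ & number & label & band sides at its two ends\\ \hline
$t\,x^p\,t^{-1}$ & 6 & $x^p$, $p$ odd & two $y$-sides\\
$t^{-1}u_k\,t$ & 6 & $u_k$ & two $x$-sides\\
$t\,t$ & 1 & empty & one of each
\end{tabular}
\end{center}
Call the corners of the first kind \emph{marked}.

\smallskip
\emph{The graph.} Place a vertex inside each $r$-cell, and draw an edge along the middle of each band. We get a plane graph, possibly with loops and multiple edges, in which every vertex has degree $13$. Choose an innermost component $\Gamma$, so that no other component lies in a bounded face of $\Gamma$.

Going around a bounded face of $\Gamma$, we meet some number $d\ge1$ of corners, alternating with $d$ band sides. Together they form a closed edge path in that face. The face is an open disc, it lies in $D$, and it contains no vertex of the graph. So the path is null-homotopic in $D$ with these vertices removed, and hence in $D$ with the open $r$-cells removed. Thus \emph{its label is trivial in $G$}. This has two consequences.

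\smallskip
(a) \emph{Every bounded face has $d\ge2$.} If $d=1$, both ends of the corner meet the same band side. By the table, the label is $x^py^\alpha$ with $p$ odd, or $u_k^{\pm1}x^\alpha$ with $|\alpha|<2^k$. This contradicts Lemma \ref{affine}(1) or (2).

\smallskip
(b) \emph{Every bounded face with a marked corner has $d\ge3$.} Suppose $d=2$. Both band sides are $y$-sides, so the other corner is marked too, and the label is $x^py^\alpha x^qy^\beta$ with $p,q$ odd. By Lemma \ref{affine}(3), $\alpha=\beta=0$ and $q=-p$. So the band between the corners $x^p$ and $x^q$ is a single $t$-edge. The path reaches the terminal vertex of this edge along $x^p$ and leaves it along $x^q$. Read starting along this edge, the two $r$-cells therefore begin with $tx^{-p}t^{-1}$ and $tx^qt^{-1}$, which are the same word. Only one cyclic permutation of $r_k$ or $r_k^{-1}$ begins with this word. Hence the two cells are mirror images, a contradiction.

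\smallskip
\emph{The count.} Let $\Gamma$ have $V$ vertices, $E=13V/2$ edges and $F$ bounded faces. Give weight $1/d$ to each corner of a bounded face with $d$ corners, and weight $0$ to the corners of the unbounded face. The total weight is $F$. By (a) and (b), the thirteen corners at a vertex weigh at most $\frac63+\frac72=\frac{11}2$. Euler's formula now gives
\[
1=V-E+F\le V-\tfrac{13}2V+\tfrac{11}2V=0,
\]
which is absurd.
\end{proof}

It remains to do some bookkeeping. Suppose that the generators of a presentation $\nu$ are among those of $\mu$, and that every relator of $\nu$ has area at most $C$ over $\mu$. Substituting into a product of conjugates gives
\begin{equation} \label{compare}
\Area_\mu(w)\le C\cdot\Area_\nu(w).
\end{equation}

\begin{lem} \label{cost}
For every $j\ge0$ we have $\Area_{\mu_0}(z_jy^{-E_j})\le2jE_j$.
\end{lem}

\begin{proof}
This is clear for $j=0$. Given the bound for $j$, consider the steps
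\[
z_{j+1}\ \longrightarrow\ t^{-1}y^{-E_j}xy^{E_j}t\ \longrightarrow\ t^{-1}x^{E_{j+1}}t\ \longrightarrow\ y^{E_{j+1}}.
\]
The first uses at most $4jE_j\le2jE_{j+1}$ relators. The second uses $1+2+\dots+2^{E_j-1}<E_{j+1}$, and the third uses $E_{j+1}$. The total is at most $2(j+1)E_{j+1}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{second}]
Put $k=E_{n-1}$. Since $E_4=65536$ and $E_{j+1}\ge2E_j$, we have $k\ge24n$ and $2^k>k^4$. Each of the six copies of $z_n$ in $a_n$ contains two subwords $z_{n-1}^{\pm1}$. Replacing these twelve subwords by $y^{\pm k}$ turns $a_n$ into $r_k$. By Lemma \ref{cost},
\[
\Area_{\nu_k}(a_n)\le1+24(n-1)k\le k^2 .
\]
Theorem \ref{key} and \eqref{compare} give
\[
k^4<2^k\le\Area_{\nu_k}(x)\le k^2\Area_{\mu_n}(x). \qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
The length of $a_n$ and the triviality of the group were checked in Section \ref{results}. The moves $Op_1^{\pm1},Op_2,Op_3,Op_4$ allow us to conjugate a relator, and to multiply it by a conjugate of another relator or its inverse. So they allow us to replace a relator by any word equal to it modulo the other relators. Following Remark \ref{trivial}, replace $a_n$ by $tg$. Replace $x^ty^{-1}$ by $y^exy^{-e}y^{-1}$, and then by its conjugate $xy^{-1}$. The three relators can now be replaced in turn by $x$, $y$ and $t$, and removed by $Op_5^{-1}$.

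Now take any sequence of $m$ transformations from $\mu_n$ to the empty presentation. Just before the generator $x$ is first removed, it is a relator, so its area is $1$. For each earlier step $\mu\to\mu'$ we have
\[
\Area_\mu(x)\le2\Area_{\mu'}(x).
\]
For $Op_5$ this is seen by erasing the new letter from a product of conjugates. For all other moves it follows from \eqref{compare}, since each relator of $\mu'$ has area at most $2$ over $\mu$. Hence, by Theorem \ref{second},
\[
2^m\ge\Area_{\mu_n}(x)>E_{n-1}=2^{E_{n-2}},
\]
and $m>E_{n-2}$.
\end{proof}

Finally, we pass to two generators. Substituting $x^t$ for the $6\cdot2^n$ occurrences of $y$ in $a_n$ gives a word $a_n'$ of length $36\cdot2^n+19$, and a presentation
\[
\mu_n'=(\{x,t\},\{x^{x^t}x^{-2},\ a_n'\})
\]
of the trivial group. Its relators have area at most $1+6\cdot2^n\le E_{n-1}$ over $\mu_n$. So $\Area_{\mu_n'}(x)>E_{n-1}$ by \eqref{compare} and Theorem \ref{second}. As above, more than $E_{n-2}$ transformations are needed to bring $\mu_n'$ to the empty presentation. The area of $t$ is also large: erasing the four letters $t^{\pm1}$ from the first relator leaves $x^{-1}$, so $\Area_{\mu_n'}(x)\le4\Area_{\mu_n'}(t)+1$.

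\begin{thebibliography}{99}

\bibitem{BP} W. A. Bogley and S. J. Pride, \emph{Aspherical relative presentations}, Proc. Edinburgh Math. Soc. 35 (1992), 1--39.

\bibitem{Brid} M. R. Bridson, \emph{The complexity of balanced presentations and the Andrews--Curtis conjecture}, arXiv:1504.04187.

\bibitem{Gers} S. M. Gersten, \emph{Dehn functions and $l_1$-norms of finite presentations}, in: Algorithms and Classification in Combinatorial Group Theory, MSRI Publ. 23, Springer, 1992, 195--224.

\bibitem{Kl} A. A. Klyachko, \emph{A funny property of sphere and equations over groups}, Comm. Algebra 21 (1993), 2555--2575.

\bibitem{Lack} M. Lackenby, \emph{The stable Andrews--Curtis conjecture and thickenable presentations of the trivial group}, arXiv:2606.06122.

\bibitem{Lishak} B. Lishak, \emph{Balanced finite presentations of the trivial group}, arXiv:1504.00418.

\bibitem{LN1} B. Lishak and A. Nabutovsky, \emph{Balanced presentations of the trivial group and four-dimensional geometry}, arXiv:1504.05927.

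\bibitem{LN2} B. Lishak and A. Nabutovsky, \emph{Sizes of spaces of triangulations of $4$-manifolds and balanced presentations of the trivial group}, arXiv:1610.06130.

\bibitem{LS} R. C. Lyndon and P. E. Schupp, \emph{Combinatorial Group Theory}, Springer, 1977.

\bibitem{Plat} A. N. Platonov, \emph{An isoperimetric function of the Baumslag--Gersten group}, Moscow Univ. Math. Bull. 59 (2004), no. 3, 12--17.

\bibitem{SS} G. S. Sacerdote and P. E. Schupp, \emph{SQ-universality in HNN groups and one relator groups}, J. London Math. Soc. (2) 7 (1974), 733--740.

\end{thebibliography}

\end{document}
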